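\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\DD}{\mathbb D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Injective maps from curves to the plane in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every positive characteristic, some smooth affine curves admit no injective morphism to the affine plane, and some irreducible projective curves admit no injective morphism to the projective plane. More precisely, a very general curve of genus $g$ does not inject into the affine plane after the removal of at most $g/70-1$ arbitrary points. The obstruction is a zero-cycle on the square of a degenerate fibre.
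\end{abstract}

\maketitle

By generic projection, a variety of dimension $n$ over an algebraically closed field admits an injective morphism to a space of dimension $2n+1$, whatever its singularities. This paper is concerned with the possibility of replacing $2n+1$ with $2n$ in the case of curves. An injective morphism from a smooth curve to the plane is far less constrained than an embedding: its image may have arbitrarily many unibranch singularities, so that the genus formula gives no obstruction.

The problem has a particular history in characteristic $p>0$. Ferrand \cite{Fe} proved there that a smooth space curve with a cuspidal plane projection is a set-theoretic complete intersection (see also Hartshorne \cite{Ha} and Moh \cite{Mo}), which led to asking which curves have a cuspidal plane model. Piene \cite{Pi} showed that a given space curve need not have a cuspidal projection, but her result does not concern the other linear systems on the curve. More recently, Dufresne and Jeffries \cite{DJ} and G\"orlach \cite{Go} studied the least dimension of a space into which a given variety injects, and the question whether $2n$ always suffices. On the affine side, the classical obstructions of Abhyankar and Moh \cite{AM} and of Sathaye \cite{Sa} apply to embeddings only. To our knowledge, no irreducible curve in characteristic $p$, affine or projective, was known not to inject into the corresponding plane.

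Positive characteristic offers many unexpected injections. For instance, if $q$ is a power of $p$, the curve $y^q=f(x)$ has only unibranch singularities for every polynomial $f$ which is not a $p$-th power; see \cite{Ko} for further pathologies. Besides, the composition of an injection with a Frobenius map is again an injection, and differential forms do not survive this operation. Our main result states that this freedom is nevertheless insufficient.

\vskip 2mm
{\bf Theorem A.}
{\it Let $k$ be an uncountable algebraically closed field of characteristic $p>0$. Let $s\geq1$ and let $C$ be a very general smooth projective curve over $k$ of genus $g\geq 70(s+1)$. Then, for every subset $\Sigma\subset C$ of at most $s$ points, there is no injective morphism $C\setminus\Sigma\to\A^2$.}
\vskip 2mm

No assumption is made on the position of $\Sigma$, on the degree or the separability of the morphism, or on the size of $p$. In the projective setting we obtain a small singular example.

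\vskip 2mm
{\bf Theorem B.}
{\it Let $k$ be an algebraically closed field of transcendence degree at least $4$ over $\mathbb F_p$. There exists an irreducible projective curve over $k$, of geometric genus $2$ and with two nodes as its only singularities, which admits no injective morphism to $\PP^2$.}
\vskip 2mm

The bound $2n+1$ is therefore optimal for $n=1$ in characteristic $p$, for affine as well as for projective varieties. We do not settle the case of \emph{smooth projective} curves, about which Theorem A gives only the restriction stated in Corollary \ref{cor}, and we prove nothing over $\Fb$.

\vskip 5mm

Here is the idea of the proofs. If a nodal curve with normalization $D$ injects into the plane, the pairs of branches at its nodes are the only double points of a map from $D$. They form a zero-cycle on $D\times D$ whose class is almost a product, and this is impossible when the nodes are in general position. This way of detecting zero-cycles goes back to Mumford \cite{Mu}; we use the $\ell$-adic version of Bloch \cite[Appendix to Lecture 1]{Bl} and Bloch--Srinivas \cite{BS}. Zero-cycles were used as obstructions to affine embeddings by Bloch, Murthy and Szpiro \cite{BMS}, and closely related cycles on the square of a curve are studied by Green--Griffiths \cite{GG} and, in all characteristics, by Yin \cite{Yi}.

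For Theorem A we let the smooth curve degenerate to a nodal one. The difficulty is that an injection does not specialize to an injection: the limit map may be a multiple cover of a rational curve. We therefore examine the conjugates of one coordinate over the field generated by the other, and we select the scale at which $D$ first appears. At that scale, the maximum principle shows that most of the nodes become double points with positive multiplicities, and that the remaining double points contribute only a few products.

\vskip 5mm

The text has four sections. The first one introduces the nodal curves and the obstruction, and the second one proves Theorem B. The third section studies an injection of a curve with nodal reduction. The last one deals with the multiplicities at the nodes and proves Theorem A.

\section{Preliminaries on nodal curves and zero-cycles}

In the whole paper $\kappa$ is an algebraically closed field of characteristic $p>0$.

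\subsection{Curves with independent nodes}

\begin{defn}\label{def}
Let $h\geq2$ and $n\geq 1$. Let $D_0$ be an ordinary smooth projective curve of genus $h$ over $\Fb$, with simple Jacobian and with gonality at least $h/2+1$. Put $D=(D_0)_\kappa$, and let $a_1,b_1,\ldots,a_n,b_n\in D(\kappa)$ be such that the associated $\kappa$-point of $D_0^{2n}$ lies over the generic point. The nodal curve $X$ obtained from $D$ by identifying $a_i$ with $b_i$ for each $i$ is called a \emph{test curve of type $(h,n)$}. The points $a_i,b_i$ are the \emph{ends} of its $i$-th node.
\end{defn}

Such curves exist as soon as $\kappa$ has transcendence degree at least $2n$. Indeed, the general curve of genus $h$ is ordinary and has gonality $\lfloor (h+3)/2\rfloor$ (see \cite{Os} for the Brill--Noether theorem in any characteristic), and the curves over $\Fb$ with simple Jacobian are Zariski dense in the moduli space \cite{CO}. A Frobenius twist of a test curve is a test curve of the same type.

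\begin{lem}\label{pic}
Let $A$ be a divisor on $D$ whose support consists of $m$ ends of nodes. If $A$ is linearly equivalent to a divisor supported on at most $r$ points, with $r<h$, then $m\leq r$.
\end{lem}

\begin{proof}
Let $W$ be a proper irreducible closed subset of a component of $\Pic D_0$, and let $c\neq0$ be an integer. The sum of $W$ and of the curve $\{c[z]\mid z\in D_0\}$ has dimension $\dim W+1$, since otherwise $W$ would be invariant under the classes $c[z-z']$, which generate the Jacobian. By induction, the field of definition of the class of $A$ has transcendence degree $\min(m,h)$ over $\Fb$. By assumption this degree is at most $r$.
\end{proof}

\subsection{An obstruction in the Chow group}

We consider zero-cycles with rational coefficients on $D\times D$. A \emph{product} is a cycle $A\times B$, where $A$ and $B$ are $\mathbb Q$-divisors on $D$. We put
$$N_i=(a_i,b_i)+(b_i,a_i).$$

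\begin{prop}\label{chow}
Let $I\subset\{1,\ldots,n\}$ and let $m_i$, for $i\in I$, be non-zero rational numbers. Assume that $\sum_{i\in I}m_iN_i$ is rationally equivalent to the sum of a cycle supported on the diagonal and of $r$ products. Then $|I|\leq r$.
\end{prop}

\begin{proof}
Fix a prime $\ell\neq p$; cohomology is taken with coefficients in $\overline{\mathbb Q}_\ell$. For a subfield $L\subset\kappa$ finitely generated over $\Fb$, let $H^*(L)$ be the colimit of the $H^*(V)$, where $V$ runs over the smooth $\Fb$-varieties with function field $L$. Let $\mathcal H$ be the colimit of the $H^*(L)$. It is a graded-commutative algebra. Each $H^*(L)$ injects into $\mathcal H$: if a class vanishes on a variety $V'$ dominating $V$, then it vanishes on a subvariety of $V'$ which is finite and flat over a dense open subset of $V$, and one takes the trace.

Let $Y$ be a smooth projective variety over $\Fb$. A point $P\in Y(\kappa)$ defines a ring morphism $H^*(Y)\to\mathcal H$, denoted by $\gamma\mapsto\gamma(P)$. We extend this notation linearly to zero-cycles. Then $\gamma(Z)$ depends only on the class of $Z$ for rational equivalence, because a rational equivalence spreads out over some $V\times Y$, and $\gamma(Z)$ is the image of $\gamma$ by the correspondence which spreads out $Z$.

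Choose a model of $D_0$ over a finite field $\mathbb F_q$ and a place of $\overline{\mathbb Q}$ above $p$. As $D_0$ is ordinary of genus at least two, and Frobenius acts semisimply on $H^1(D_0)$, there are two independent eigenvectors $\gamma_1,\gamma_2\in H^1(D_0)$ whose eigenvalues are units at this place. Put $\gamma=\gamma_1\otimes\gamma_2\in H^2(D_0\times D_0)$.

The class $\gamma$ vanishes on every point of the diagonal, since $H^2(D_0)$ vanishes on affine open subsets. For a product, $\gamma(A\times B)=\gamma_1(A)\gamma_2(B)$ has square zero. Put $\omega_i=\gamma(N_i)$. By assumption $\omega=\sum_{i\in I}m_i\omega_i$ is a sum of $r$ commuting elements of square zero, so that $\omega^{r+1}=0$.

On the other hand $\omega_i^2$ comes from $H^4(D_0^2)$, hence is zero. Therefore
$$\omega^{|I|}=|I|!\prod_{i\in I}m_i\omega_i .$$
The product of the $\omega_i$ is the restriction to the generic point of $D_0^{2|I|}$ of the class $(\gamma_1\otimes\gamma_2-\gamma_2\otimes\gamma_1)^{\otimes|I|}$. This class is a non-zero eigenvector of Frobenius whose eigenvalue is a unit at the chosen place. Now, on the cohomology of a smooth variety over a finite field $\mathbb F_{q'}$ with support in a closed subset of positive codimension, the eigenvalues of Frobenius are algebraic integers divisible by $q'$. This is a consequence of Deligne's integrality theorem, see \cite[Lemma 2.1]{Es}. So our class does not vanish on any dense open subset. It follows that $\omega^{|I|}\neq0$, whence $|I|\leq r$.
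\end{proof}

\section{Projective curves}

Theorem B is the case $h=n=2$ of the following statement.

\begin{thm}\label{proj}
A test curve with at least two nodes admits no injective morphism to $\PP^2$.
\end{thm}

\begin{proof}
Let $f:D\to\PP^2$ be the composition of the normalization with an injective morphism. The inverse image of the diagonal of $\PP^2\times\PP^2$ by $f\times f$ is the disjoint union of the diagonal of $D\times D$ and of the points $(a_i,b_i)$ and $(b_i,a_i)$. These points are isolated, so they appear with positive multiplicities in the refined intersection product \cite[Section 7.1]{Fu}. By symmetry, the pull-back of the class of the diagonal is thus represented by $\sum_{i=1}^nm_iN_i$, with $m_i>0$, plus a cycle supported on the diagonal.

The diagonal of $\PP^2\times\PP^2$ is rationally equivalent to $\mathrm{pt}\times\PP^2+L\times L+\PP^2\times\mathrm{pt}$, where $L$ is a line. The class of a point pulls back to zero on $D$, so that the pull-back is also represented by the single product $f^*L\times f^*L$. Proposition \ref{chow} gives $n\leq1$.
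\end{proof}

\section{Injections of a curve with nodal reduction}

Let $K$ be the completion of an algebraic closure of $\kappa((\pi))$. Its value group is divisible and its residue field is $\kappa$. In this section and the next one, $C$ is a smooth projective curve over $K$ whose stable reduction is a test curve $X$ of type $(h,n)$. We assume given a set $\Sigma\subset C(K)$ of at most $s$ points and an injective morphism
$$f=(x,y):C\setminus\Sigma\to\A^2 .$$
Our goal is to bound $n$ in terms of $s$.

\subsection{Residue classes}

We refer to \cite{BL,BPR} for the structure of the Berkovich curve $C^{\rm an}$. The generic point of $X$ corresponds to a point $v\in C^{\rm an}$ of type $2$, with residue curve $D$. The connected components of $C^{\rm an}\setminus\{v\}$ are the \emph{residue classes} of the closed points of $X$. They are open discs for the smooth points and open annuli for the nodes. The tangent directions at $v$ are the points of $D$, and we call \emph{ends} of a residue class the directions pointing into it. A residue class is \emph{good} if it does not meet $\Sigma$, and \emph{bad} otherwise; the same words apply to its ends. An end of a good disc is called an \emph{ordinary point} of $D$.

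We first normalize $f$. By injectivity, $K(C)$ is purely inseparable over $K(x,y)$. Replacing $C$ with a Frobenius twist, we may assume $K(C)=K(x,y)$. After a general linear change of coordinates, $K(C)/K(x)$ is separable and $y$ is integral over $K[x]$. After an affine change of $x$, the map $x:C\to\PP^1$ sends $v$ to the Gauss point. It then has a non-constant reduction $\bar x:D\to\PP^1_\kappa$.

The union of $v$ and of the good residue classes is an affinoid domain. Its Shilov boundary is $\{v\}$, and $x$ is regular on it. Hence $\bar x$ takes one and the same finite value at the ends of a good class $U$, and $x$ maps $U$ into the corresponding residue disc $\DD$ of $\A^1$. As $v\notin x^{-1}(\DD)$, the class $U$ is a connected component of $x^{-1}(\DD)$, so it is finite and flat over $\DD$. Let
$$P_U(Y)=\mathrm{Norm}_{U/\DD}(Y-y).$$
This is a monic polynomial whose coefficients are analytic functions on $\DD$, and its zero set in $\DD\times\A^1$ is $f(U)$. The injectivity of $f$ will be used through the following fact.
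\begin{equation}\label{unit}
\text{\emph{If $U'\neq U$ is another good class over $\DD$, then $P_U(y)$ has no zero on $U'$.}}
\end{equation}

\subsection{The critical scale}

Let $C'\to\PP^1$ be the Galois closure of $x$. Choose a point $v'$ above $v$, regarded as an additive valuation, and denote by $D'$ its residue curve and by $G$ its stabilizer in the Galois group. Let $\Y=Gy\subset K(C')$.

The $K(x)$-embeddings of $K(C)$ in $K(C')$ which pull $v'$ back to $v$ are those sending $y$ to an element $\eta\in\Y$. Each of them induces a morphism $\pi_\eta:D'\to D$, and we have $\pi_{\sigma y}(w)=\pi_y(\sigma^{-1}w)$ for $\sigma\in G$.

A point $w\in D'$ defines a valuation of rank two on $K(C')$, denoted by the same letter:
$$w(u)=(v'(u),\ord_w\bar u)\in\mathbb R\times\mathbb Z .$$
Here $\bar u$ is the reduction of $u$ divided by a constant of the same valuation, and the order is lexicographic. The extensions of a valuation to a Galois extension are conjugate. Applied to these valuations, this shows that $D'/G_y\to D$ and $D'/G\to\PP^1_\kappa$ are bijective, where $G_y$ is the stabilizer of $y$ in $G$. In particular $D'/G_y$ is a Frobenius twist of $D$, whose points we identify with those of $D$, and $D'/G$ is rational.

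For $\rho\in\mathbb R$, consider the balls
$$B=\{\eta\in\Y\mid v'(\eta-y)\geq\rho\},\qquad B^\circ=\{\eta\in\Y\mid v'(\eta-y)>\rho\}.$$
When $\rho$ decreases, their stabilizers $G_B$ and $G_{B^\circ}$ increase from $G_y$ to $G$. So we can fix $\rho$, in the value group of $K$, such that $D'/G_B$ is rational and $D'/G_{B^\circ}$ is not. The translates of $B$ under $G$ form a partition of $\Y$; we call them \emph{clusters}.

The morphism $D'/G_y\to D'/G_{B^\circ}$ is separable, its source has a simple Jacobian and genus at least two, and its target has positive genus. Thus it is an isomorphism, and consequently
\begin{equation}\label{close}
v'(\eta-\eta')>\rho\quad\Longrightarrow\quad\pi_\eta(w)=\pi_{\eta'}(w)\ \text{ for all }w\in D'.
\end{equation}
We denote by
$$\varphi:D'/G_y\to D'/G_B\simeq\PP^1_\kappa$$
the quotient map. It is separable of degree $N\geq h/2+1$. From now on, a \emph{fibre} means a set-theoretic fibre of $\varphi$, viewed as a subset of $D$. The function $\bar x$ is constant on each fibre.

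\begin{lem}\label{fibre}
For $w\in D'$, the divisor $\Phi_w=\sum_{\eta\in B}\pi_\eta(w)$ has for support the fibre containing $\pi_y(w)$. Its class in $\Pic D$ does not depend on $w$.
\end{lem}

\begin{proof}
The support is the image by $\pi_y$ of the orbit $G_Bw$. The morphism $w\mapsto[\Phi_w]$ is invariant under $G_B$, so it factors through a rational curve and is constant.
\end{proof}

\subsection{Contact between ends}

Fix $w\in D'$ lying over a finite point of $\PP^1_\kappa$. Translating $x$, we may assume that this point is $0$, so that $\DD=\{|x|<1\}$. For $e\in\bar x^{-1}(0)$, the set
$$\Y_e=\{\eta\in\Y\mid\pi_\eta(w)=e\}$$
is an orbit of the stabilizer $G_w$ of $w$. Two points $e,e'$ belong to the same fibre if and only if $\Y_e$ and $\Y_{e'}$ meet a common cluster.

For $e\neq e'$, let $\ct(e,e')$ be the maximum and $\langle e,e'\rangle$ be the mean of the values $w(\eta-\eta')$, for $(\eta,\eta')\in\Y_e\times\Y_{e'}$. By transitivity of $G_w$, either variable can be kept fixed in both definitions. We write
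$$\langle e,e'\rangle=(\lambda(e,e'),\alpha(e,e'))\in\mathbb R\times\mathbb Q .$$
The first part of the next lemma is the analogue of P\l oski's inequality for plane branches \cite{Pl}.

\begin{lem}\label{ultra}
Let $e,e',e''$ be distinct points of $\bar x^{-1}(0)$.
\begin{enumerate}
\item We have $\langle e,e''\rangle\geq\min(\langle e,e'\rangle,\langle e',e''\rangle)$. Moreover $\langle e,e'\rangle=\langle e,e''\rangle$ if and only if $\ct(e,e')=\ct(e,e'')$.
\item If $\varphi(e)=\varphi(e')\neq\varphi(e'')$, then $\langle e,e''\rangle=\langle e',e''\rangle$ and $\lambda(e,e')>\lambda(e,e'')$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\eta\in\Y_e$, and choose $\eta'\in\Y_{e'}$ with $w(\eta-\eta')=\ct(e,e')$. For $\xi\in\Y_e$ we have $w(\xi-\eta')=\min(w(\xi-\eta),\ct(e,e'))$, and so
\begin{equation}\label{mean}
\langle e,e'\rangle=\frac1{|\Y_e|}\sum_{\xi\in\Y_e}\min(w(\xi-\eta),\ct(e,e')).
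\end{equation}
For fixed $e$, this is a strictly increasing function of $\ct(e,e')$, because of the term $\xi=\eta$. Since $\ct$ satisfies the ultrametric inequality, we get (1).

In (2), the first coordinate of $\ct(e,e')$ is at least $\rho$, whereas that of $\ct(e,e'')$ is smaller than $\rho$. Hence $\ct(e,e'')=\ct(e',e'')$, which gives the equality. The inequality follows from the first coordinate of \eqref{mean}.
\end{proof}

Let now $e\neq e'$ belong to the support of $\Phi_w$. If $\eta\in\Y_e\cap B$ and $\eta'\in\Y_{e'}\cap B$, then $v'(\eta-\eta')=\rho$ by \eqref{close}. Denote by $\mu_w(e,e')$ the mean of the second coordinate of $w(\eta-\eta')$ over these pairs.

\begin{lem}\label{affine}
For $e\neq e'$ in the support of $\Phi_w$, the number $\lambda(e,e')$ depends only on $w$, and
$$\mu_w(e,e')=\nu_w\,\alpha(e,e')+\mu_w^0,$$
where $\nu_w>0$ and $\mu_w^0$ depend only on $w$.
\end{lem}

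\begin{proof}
Let $B=B_1,\ldots,B_\nu$ be the clusters in the $G_w$-orbit of $B$, and choose $\eta_j\in B_j$. The set $\Y_{e'}$ is evenly distributed among these clusters. For $j\geq2$, $\eta\in B$ and $\eta'\in B_j$, we have $w(\eta-\eta')=w(y-\eta_j)$. Therefore
\[
\nu\langle e,e'\rangle=(\rho,\mu_w(e,e'))+\sum_{j\geq2}w(y-\eta_j).\qedhere
\]
\end{proof}

To use \eqref{unit}, we pass from $w$ to real valuations. For $r<1$ close to $1$, the branch of $(C')^{\rm an}$ leaving $v'$ in the direction $w$ contains a unique point $\xi_r$ above the Gauss point of $\{|x|\leq r\}$. Its stabilizer is $G_w$. For a given $u\in K(C')^*$ and $r$ close enough to $1$,
\begin{equation}\label{slope}
-\log|u(\xi_r)|=v'(u)+\varepsilon_r\ord_w\bar u,
\end{equation}
where $\varepsilon_r$ is a positive multiple of $-\log r$, independent of $u$. The embedding $y\mapsto\eta$ sends $\xi_r$ into a good class $U$ exactly when $\eta\in\Y_e$ for an end $e$ of $U$. Hence, in the completed residue field of $\xi_r$,
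$$P_U=\prod_{e\text{ end of }U}P_e,\qquad\text{where}\quad P_e(Y)=\prod_{\eta\in\Y_e}(Y-\eta).$$

\begin{lem}\label{harm}
Let $U\neq U'$ be good classes over $\DD$. For an end $e'$ of $U'$, put
$$(\lambda_U(e'),\alpha_U(e'))=\sum_{e\text{ end of }U}|\Y_e|\,\langle e,e'\rangle .$$
\begin{enumerate}
\item If $U'$ is a disc, then $\alpha_U(e')=0$.
\item If $U'$ is an annulus with ends $a$ and $b$, the conditions $\alpha_U(a)=0$, $\alpha_U(b)=0$ and $\lambda_U(a)=\lambda_U(b)$ are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{slope}, the function $-\log|P_U(y)|$ is equal to $\lambda_U(e')+\varepsilon_r\alpha_U(e')$ along the end $e'$. By \eqref{unit}, $P_U(y)$ is invertible on $U'$. The logarithm of the absolute value of an invertible function is constant on a disc, and is affine along the skeleton of an annulus.
\end{proof}

\section{Multiplicities at the nodes}

\begin{defn}
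A fibre is \emph{large} if it contains at least two ordinary points, and \emph{small} otherwise. A node is \emph{admissible} if it is good and both of its ends lie in large fibres.
\end{defn}

We prove that the admissible nodes behave like the nodes of a plane curve, and then that most nodes are admissible.

\subsection{Admissible nodes are double points}

\begin{prop}\label{zero}
The two ends of an admissible node lie in the same fibre. Moreover, assume that the support of $\Phi_w$ is large, and let $e\neq e'$ be two of its points, each of which is ordinary or is an end of an admissible node. Then $\alpha(e,e')\geq0$, with equality if $e$ and $e'$ are not the two ends of one node.
\end{prop}

\begin{proof}
Let $a,b$ be the ends of an admissible node. We know that $\bar x(a)=\bar x(b)$, and we choose $w$ above this value. Suppose $\varphi(a)\neq\varphi(b)$, and let $z$ and $z'$ be ordinary points in the fibres of $a$ and $b$ respectively. Lemma \ref{harm}(1) gives $\alpha(z,z')=0$, so $\alpha(z,b)=0$ by Lemma \ref{ultra}(2). Then $\lambda(z,a)=\lambda(z,b)$ by Lemma \ref{harm}(2), in contradiction with Lemma \ref{ultra}(2).

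We now work in the support of $\Phi_w$, where $\lambda$ is constant by Lemma \ref{affine}. If $e$ is ordinary, then $\alpha(e,e')=0$ by Lemma \ref{harm}. If $e$ and $e'$ are ends of admissible nodes, Lemma \ref{ultra}(1) applied with an ordinary point in the middle gives $\alpha(e,e')\geq0$. Assume finally that they are ends of distinct annuli $U$ and $U'$. Then $\alpha_U(e')=0$ by Lemma \ref{harm}(2). This is a sum of two non-negative terms, so that $\alpha(e,e')=0$.
\end{proof}

The next result is the crucial one. It says that an annulus cannot join two branches which are not linked.

\begin{prop}\label{pos}
Let $a,b$ be the ends of an admissible node, lying in the support of $\Phi_w$. Then $\alpha(a,b)>0$.
\end{prop}

\begin{proof}
Suppose $\alpha(a,b)=0$. Let $U$ be the annulus with ends $a,b$, and let $z_1,z_2$ be two ordinary points of the same fibre. By Proposition \ref{zero} and Lemma \ref{affine}, the six brackets between $a,b,z_1,z_2$ are equal, and their second coordinate is zero. By Lemma \ref{ultra}(1), the six values of $\ct$ are equal as well. We shall deduce that the factorization $P_U=P_aP_b$ extends over a large disc, which will contradict the connectedness of $U$.

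\vskip 2mm
\emph{Step 1. A disc which separates the four ends.}
Fix $r\notin|K^*|$ so close to $1$ that \eqref{slope} holds for all the differences of distinct elements of $\Y$, that $\xi_r$ orders these differences as $w$ does, and that $U_r=U\cap\{|x|\leq r\}$ is a closed annulus. Let $\OO$ be the ring of power series $\sum_{i\geq0}c_ix^i$ over $K$ with $|c_i|r^i\to0$. Let $\Omega$ be a completed algebraic closure of the completion $L$ of $\mathrm{Frac}\,\OO$, containing the completed residue field of $\xi_r$. Since $r\notin|K^*|$, the residue field of $\Omega$ is $\kappa$, and so is the quotient of the unit ball $\OO^\circ$ of $\OO$ by the ideal of elements of norm less than $1$. Note that $P_U$, $P_{z_1}$ and $P_{z_2}$ belong to $\OO[Y]$.

Choose $\eta\in\Y_a$ and $\eta'\in\Y_b$ realizing $\ct(a,b)$. Let $\mathcal B\subset\Omega$ be the closed disc with centre $\eta$ and radius $R=|\eta'-\eta|$, with coordinate $t=(Y-\eta)/(\eta'-\eta)$. It meets each of the sets $\Y_a,\Y_b,\Y_{z_1},\Y_{z_2}$, and no open disc of radius $R$ meets two of them.

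The sup norm of $P_{z_i}$ on $\mathcal B$ is thus $|P_{z_i}(\eta)|$. It belongs to $|K^*|$, because $\alpha(z_i,a)=0$. Evaluating at a point of $\Y_{z_1}\cap\mathcal B$, we see likewise that the sup norm of $P_U$ belongs to $|K^*|$. So we can divide $P_{z_1}$, $P_{z_2}$ and $P_U$ by elements of $K^*$ to get polynomials $u_1,u_2,u\in\OO[Y]$ of sup norm $1$ on $\mathcal B$. They have reductions $\bar u_1,\bar u_2,\bar u\in\kappa[t]$.

The stabilizer of $\mathcal B$ in the absolute Galois group of $L$ acts on the reduction $\A^1_\kappa$ of $\mathcal B$ through a finite group $H$ of affine maps. The three reductions are $H$-invariant, and each of the four sets $\Y_e\cap\mathcal B$ reduces to a single $H$-orbit. Writing $\kappa[t]^H=\kappa[\tau]$, we obtain, up to constant factors,
$$\bar u_i=(\tau-\tau_i)^{n_i},\qquad\bar u=(\tau-\tau_a)^{n_a}(\tau-\tau_b)^{n_b},$$
with positive exponents and with $\tau_1,\tau_2,\tau_a,\tau_b$ distinct.

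\vskip 2mm
\emph{Step 2. A polynomial which distinguishes $a$ from $b$.}
If $(\bar u_1,\bar u_2)$ takes the same value at $\tau$ and $\tau'$, then $\tau'-\tau_i=\zeta_i(\tau-\tau_i)$ for $i=1,2$, where $\zeta_i^{n_i}=1$. Unless $\zeta_1=\zeta_2=1$, these two equations have at most one common solution, because $\tau_1\neq\tau_2$. So the map $(\bar u_1,\bar u_2)$ is injective outside a finite set, and $\kappa(\tau)$ is purely inseparable over $\kappa(\bar u_1,\bar u_2)$.

Write a power $(\tau-\tau_a)^{p^j}$ as a quotient of two elements of $\kappa[\bar u_1,\bar u_2]$. These two elements have the same order at $\tau_b$ and different orders at $\tau_a$. Hence, for one of them, say $\bar g$, the rational numbers
$$\beta_a=\frac{\ord_{\tau_a}\bar g}{n_a},\qquad\beta_b=\frac{\ord_{\tau_b}\bar g}{n_b}$$
are distinct. Lift $\bar g$ to $g\in\kappa[u_1,u_2]\subset\OO[Y]$. From now on $a$ and $b$ play symmetric roles, and we assume $\beta_a<\beta_b$.

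\vskip 2mm
\emph{Step 3. The nearby curves split.}
Let $\mathcal U_a$ be the union of the open discs of radius $R$ centred at the points of $\Y_a$, and define $\mathcal U_b$ similarly. These two sets are disjoint, and each of their discs is Galois conjugate to a maximal open subdisc of $\mathcal B$. For $\vartheta\in K$ with $|\vartheta|<1$, the polynomials $u-\vartheta$ and $u$ have the same number of roots in each of these discs. Thus $u-\vartheta$ is a constant multiple of $P_{a,\vartheta}P_{b,\vartheta}$, where the two factors are monic and have their roots in $\mathcal U_a$ and $\mathcal U_b$ respectively. By Weierstrass preparation, the coefficients of these factors are power series in $\vartheta$ over $\Omega$, which converge for $|\vartheta|<1$. At $\vartheta=0$ we recover $P_a$ and $P_b$.

Consider a maximal open subdisc $\{|t-t_0|<1\}$ of $\mathcal B$. Near its boundary, we have $|u|=|t-t_0|^{\ord_{\bar t_0}\bar u}$ and $|g|=|t-t_0|^{\ord_{\bar t_0}\bar g}$. When $|\vartheta|$ tends to $1$, the roots of $u-\vartheta$ in this subdisc tend to its boundary. So, if $|\vartheta|$ is close enough to $1$, then $|g|=|\vartheta|^{\beta_a}$ at the roots of $P_{a,\vartheta}$ and $|g|=|\vartheta|^{\beta_b}$ at the roots of $P_{b,\vartheta}$.

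For such a $\vartheta$, consider the finite free $\OO$-algebra $M=\OO[Y]/(u-\vartheta)$. The characteristic polynomial of $g/\vartheta^{\beta_a}$ on $M$ has its coefficients in $\OO^\circ$. Its roots have absolute value $1$ if they come from $P_{a,\vartheta}$, and less than $1$ otherwise. By Hensel's lemma over $\OO^\circ$, it is accordingly the product of two comaximal factors. Hence $M$ is the product of two $\OO$-algebras, on which the characteristic polynomials of $Y$ are $P_{a,\vartheta}$ and $P_{b,\vartheta}$. In particular these two polynomials belong to $\OO[Y]$.

\vskip 2mm
\emph{Step 4. Conclusion.}
Let $c(\vartheta)$ be a coefficient of $P_{a,\vartheta}$ or of $P_{b,\vartheta}$, and fix $\vartheta$ as in Step 3. When $m$ tends to infinity among the integers prime to $p$, the mean $\frac1m\sum_{\zeta^m=1}c(\zeta\vartheta)$ tends to $c(0)$. Since $\OO$ is closed in $\Omega$, we get $P_a,P_b\in\OO[Y]$.

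So $P_a(y)$ and $P_b(y)$ are analytic functions on the annulus $U_r$, and their product is zero. But $P_a(y)$ does not vanish at the boundary point of $U_r$ lying on the end $b$, and $P_b(y)$ does not vanish at the other one. This is a contradiction.
\end{proof}

\subsection{Counting the nodes}

\begin{lem}\label{count}
Assume $h\geq8s+6$. Then at most $11(s+1)$ good nodes are not admissible.
\end{lem}

\begin{proof}
Let $\Phi_\infty$ be one of the divisors $\Phi_w$ lying over $\bar x=\infty$. Its support consists of bad points. Consider a small fibre which contains an end of a good node, and let $\Phi$ be a divisor of the form $\Phi_w$ supported on it. The divisors $\Phi$ and $\Phi_\infty$ have disjoint supports, and they are linearly equivalent by Lemma \ref{fibre}. Apart from ends of nodes, their supports contain in total at most one ordinary point and at most $s$ bad points. By Lemma \ref{pic}, our fibre contains at most $s+1$ ends of nodes.

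This fibre has therefore at most $2s+2\leq N/2$ points, and it contributes at least $N/2$ to the degree of the ramification divisor of $\varphi$. That degree is $2h-2+2N$, which is less than $6N$ since $h\leq 2N-2$. So there are at most $11$ such fibres.
\end{proof}

\begin{thm}\label{local}
Let $C$ be a smooth projective curve over $K$ whose stable reduction is a test curve of type $(h,n)$, with $h\geq8s+6$ and $n\geq60s+57$. If $\Sigma\subset C(K)$ has at most $s$ points, there is no injective morphism $C\setminus\Sigma\to\A^2$.
\end{thm}

\begin{proof}
Suppose that such a morphism exists, and keep the previous notation. Let $E$ be the set of points of $D$ which are neither ordinary nor ends of admissible nodes. By Lemma \ref{count}, we have $|E|\leq2s+22(s+1)$, and there are at least $n-12s-11$ admissible nodes.

Choose $c\in K$ of valuation $\rho$. For $\eta,\eta'\in B$ with $v'(\eta-\eta')=\rho$, let $\delta_{\eta\eta'}\in\kappa(D')^*$ be the reduction of $(\eta-\eta')/c$. The cycle
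$$Z=\sum_{\eta,\eta'}(\pi_\eta,\pi_{\eta'})_*\,\mathrm{div}(\delta_{\eta\eta'})$$
on $D\times D$ is rationally equivalent to zero. Write $Z=\sum_wZ_w$, where $Z_w$ is the contribution of the point $w\in D'$.

We compute $Z_w$ modulo the cycles supported on the diagonal, on $E\times D$ or on $D\times E$. The cycle $Z_w$ is supported on the square of the support of $\Phi_w$. If this fibre is small, it has at most one point outside $E$, and so $Z_w\equiv0$. If it is large, write $\Phi_w=\sum n_ee$. For $e\neq e'$, the coefficient of $(e,e')$ in $Z_w$ is $n_en_{e'}\mu_w(e,e')$. By Lemma \ref{affine} and Propositions \ref{zero} and \ref{pos},
$$Z_w\equiv\mu_w^0\,\Phi_w\times\Phi_w+\sum_im_{i,w}N_i .$$
Here $i$ runs over the admissible nodes whose ends lie in the fibre, and
$$m_{i,w}=n_{a_i}n_{b_i}\nu_w\,\alpha(a_i,b_i)>0.$$
Note that $\mu_w^0$ is the value of $\mu_w$ on a pair of ordinary points, so that it vanishes for all but finitely many $w$.

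By Lemma \ref{fibre}, all the products $\Phi_w\times\Phi_w$ are rationally equivalent. Moreover a cycle supported on $E\times D\cup D\times E$ is a sum of $2|E|$ products. Summing over $w$, we find that a combination with positive coefficients of the $N_i$, over all the admissible nodes, is rationally equivalent to the sum of a cycle on the diagonal and of $2|E|+1$ products. Proposition \ref{chow} gives
$$n-12s-11\leq2(24s+22)+1,$$
that is $n\leq60s+56$, a contradiction.
\end{proof}

\subsection{Very general curves}

\begin{proof}[Proof of Theorem A]
For each $d$, consider the curves of genus $g$ which admit two rational functions of degree at most $d$ defining an injective morphism to $\A^2$ outside a set of at most $s$ points. By Chevalley's theorem, they form a constructible subset $S_d$ of the moduli space $M_g$, defined over $\mathbb F_p$ and compatible with extensions of algebraically closed fields. It suffices to prove that no $S_d$ is dense.

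Otherwise, some $S_d$ contains a dense open subset of $M_g$. Put $h=8s+6$ and $n=g-h$, so that $n\geq60s+57$, and choose a test curve $X$ of type $(h,n)$ over a sufficiently large field $\kappa$. It is a stable curve of genus $g$. Since $M_g$ is dense in $\overline M_g$ \cite{DM}, the curve $X$ is the stable reduction of a curve over $K$ which belongs to this open subset. This contradicts Theorem \ref{local}.
\end{proof}

\begin{rem}
The proof shows that the conclusion of Theorem A holds for the geometric generic curve of genus $g$ over $\mathbb F_p$. So it is enough that $k$ has transcendence degree at least $3g-3$ for such a curve to exist over $k$. We made no attempt to optimize the constant $70$.
\end{rem}

\begin{cor}\label{cor}
Let $C$ and $\Sigma$ be as in Theorem A, with $\Sigma$ non-empty.
\begin{enumerate}
\item The perfect closure of the coordinate ring of $C\setminus\Sigma$ is not generated, as a perfect $k$-algebra, by two elements.
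\item If $C$ is birational to a projective plane curve with only unibranch singularities, then every line meets this plane curve in more than $s$ distinct points.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), suitable $p$-power powers of two generators would be regular functions separating the points of $C\setminus\Sigma$. In (2), take the line as the line at infinity.
\end{proof}

We close with an example, which shows that the independence of the ends of the nodes is essential in Theorems \ref{proj} and \ref{local}.

\begin{ex}
Assume $p\neq2$. Let $Q\in\kappa[x]$ be a squarefree polynomial of odd degree, and let $c_1,\ldots,c_n\in\kappa$ be distinct and such that $Q(c_i)\neq0$. The curve
$$y^2=Q(x)\prod_{i=1}^n\big((x-c_i)^2-\pi\big)$$
is smooth in $\A^2_K$ and has a single place at infinity. Its reduction has $n$ nodes, where $n$ is arbitrary, and it is also a plane curve. The ends of each node are exchanged by the hyperelliptic involution. Therefore, modulo the diagonal, $N_i$ is the product $(a_i+b_i)\times(a_i+b_i)$, whose class does not depend on $i$. A combination of the $N_i$ is then equivalent to a single product, and the obstruction disappears.
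\end{ex}

\end{document}
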